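\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Gb}{\overline{G}}

\begin{document}

\title{The spectral radius of graphs with given size and degree deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph of order $n$ and size $m$, with spectral radius $\mu(G)$,
degree variance $\var(G)$, and degree deviation $s(G)=\sum_u|d(u)-2m/n|$. We
determine all limit points of the triple $(m/n^2,\,s(G)/n^2,\,\mu(G)/n)$. This
gives upper and lower bounds on $\mu(G)$ that hold for every graph and are
asymptotically best possible for every value of $m/n^2$ and $s(G)/n^2$.

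Writing $\epsilon(G)=\mu(G)-2m/n$, we also prove that
\[
\frac{\var(G)}{2\sqrt m}\le\epsilon(G)\le\sqrt{s(G)/2}-\epsilon(\Gb).
\]
This strengthens both halves of a conjecture of Nikiforov, which were proved by
Rautenbach and Werner and by Zhang. It also gives the optimal constant in
Nikiforov's lower bound on $\mu_k(G)+\mu_{n-k+2}(\Gb)$.
\end{abstract}

\section{Introduction}

Throughout, $G=G(n,m)$ is a graph with $n$ vertices and $m$ edges, $\Gb$ is its
complement, $d(u)$ is the degree of a vertex $u$, and $d=2m/n$. The adjacency
matrix $A$ of $G$ has eigenvalues $\mu(G)=\mu_1(G)\ge\dots\ge\mu_n(G)$. We
compare three measures of irregularity, the first of which goes back to Collatz
and Sinogowitz \cite{CoSi57}:
\[
\epsilon(G)=\mu(G)-d,\qquad \var(G)=\frac1n\sum_u(d(u)-d)^2,\qquad
s(G)=\sum_u|d(u)-d|.
\]
We omit the argument $G$ when it is clear. Note that $\var(G)\ge s^2/n^2$.

Nikiforov \cite{Nik06} proved that
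\begin{equation}
\frac{\var(G)}{2\sqrt{2m}}\le\epsilon(G)\le\sqrt{s(G)}, \label{nik}
\end{equation}
and conjectured that, for large $n$ and $m$,
\begin{equation}
\frac{s^2(G)}{2n^2\sqrt m}\le\epsilon(G)\le\sqrt{s(G)/2}. \label{conj}
\end{equation}
The upper bound was reduced to $\sqrt{9s/10}$ in \cite{Zha21} and to
$\sqrt{2s/3}$ in \cite{RaWe25}. Zhang \cite{Zha24} then reached $\sqrt{s/2}$;
implicit in his proof is the stronger inequality
\begin{equation}
\mu(G)\,\epsilon(G)\le s(G)/2. \label{zhang}
\end{equation}
Goldberg \cite{Gol14} improved the lower bound in (\ref{nik}) by the factor
$\sqrt{n/\Delta}$, where $\Delta$ is the maximum degree. Rautenbach and Werner
\cite{RaWe24} showed that
\begin{equation}
\mu(G)\ge
\begin{cases}
d^2n/\sqrt{d^2n^2-s^2}&\text{if }0<s\le dn/\sqrt2,\\
2s/n&\text{if }s>dn/\sqrt2,
\end{cases} \label{rw}
\end{equation}
and, with further estimates for $d>n/2$, they proved the lower bound in
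(\ref{conj}).

The constants in (\ref{conj}) are optimal, but there remains the underlying
question: \emph{which values can $\mu(G)$ take when $n$, $m$ and $s(G)$ are
given?} Our main result answers it asymptotically, for all values of
\[
p(G)=\frac{2m}{n^2}\qquad\text{and}\qquad\sigma(G)=\frac{s(G)}{2n^2}.
\]

Let $0<p<1$ and $\sigma>0$. We always write $q=1-p$ and $b=1-a$, and if
$2\sigma>pq$ we write $r=\sqrt{2\sigma-pq}$. Set
\[
D=\left\{a:\ \sigma/q\le a\le1-\sigma/p,\quad(a-p)^2\ge2\sigma-pq\right\}.
\]
For $0<a\le1-\sigma/p$, let $\ell(a)$ be the positive root $x$ of
\[
(\sigma-ax)(\sigma+bx)=c(a)x,\qquad\text{where}\quad
c(a)=\min\{ap+\sigma,\ bp-\sigma,\ ab\}.
\]
For $a\in D$, let $h(a)$ be the positive root $x$ of
\[
\begin{cases}
x(x+p+r)=pq-\sigma&\text{if }2\sigma>pq\text{ and }a<p,\\
x(x+p)=\sigma&\text{otherwise.}
\end{cases}
\]
Finally, set $\mathcal E(p,\sigma)=\bigcup_{a\in D}[\ell(a),h(a)]$.

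\begin{theorem}\label{main}
\emph{(i)} Every irregular graph $G$ of order $n$ satisfies
\[
\epsilon(G)/n\in\mathcal E(p(G),\sigma(G)).
\]

\emph{(ii)} Let $0<p<1$ and $\sigma>0$. There are graphs $G_n$ of order
$n\to\infty$ with
\[
p(G_n)\to p,\qquad\sigma(G_n)\to\sigma,\qquad\epsilon(G_n)/n\to x
\]
if and only if $x\in\mathcal E(p,\sigma)$.
\end{theorem}

The omitted case $\sigma=0$ is trivial, since then $x=0$ by (\ref{nik}).

The set $\mathcal E(p,\sigma)$ is explicit. Indeed, $D$ consists of at most two
intervals. On each of them $h$ is constant, and $\ell$ is least at the point
nearest to the number $a^*$ given in Theorem \ref{min}. Thus
$\mathcal E(p,\sigma)$ is a union of at most two intervals with known
endpoints. It may be disconnected: for $p=1/2$ and $\sigma=(2-\sqrt2)/4$ it
consists of the two points $0.124\ldots$ and $0.207\ldots$

It turns out that (\ref{zhang}) is asymptotically optimal precisely when
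$\sigma\le p(1-\sqrt p)$. If $p>1/2$, larger values of $\sigma$ occur, and the
optimal upper bound drops discontinuously at this threshold. The optimal lower
bound has several regimes, two of which give the expressions in (\ref{rw}).
Another one gives
\begin{equation}
\mu(G)\ge\frac{2m}{n}\cdot\frac{4m}{4m-s(G)}\qquad\text{if }s(G)\ge2m,
\label{large}
\end{equation}
which exceeds (\ref{rw}) by a factor that is unbounded as $s/m\to4$.

We also strengthen both sides of (\ref{conj}) in a simpler form: if $m>0$, then
\begin{equation}
\frac{\var(G)}{2\sqrt m}\le\epsilon(G)\le\sqrt{s(G)/2}-\epsilon(\Gb).
\label{in1}
\end{equation}
The left inequality has the optimal constant for (\ref{nik}). The right one
implies that
\begin{equation}
\mu_k(G)+\mu_{n-k+2}(\Gb)\ge-1-\sqrt{s(G)/2}\qquad(2\le k\le n), \label{in2}
\end{equation}
again with the optimal constant. Lastly, we show that
\begin{equation}
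\mu_n(G)+\mu_n(\Gb)\le-1-3s^2(G)/n^3\qquad(n\ge2). \label{in3}
\end{equation}
The published version of \cite{Nik06} has $2\sqrt{2s}$ and $s^2/(2n^3)$ in
place of the last terms of (\ref{in2}) and (\ref{in3}).

Section \ref{perron} collects inequalities for Perron vectors and degrees, and
Section \ref{blow} treats weighted blow-ups and the function $\ell$. Theorem
\ref{main} and inequalities (\ref{large}) and (\ref{in1}) are proved in Section
\ref{bounds}. Sections \ref{gaps} and \ref{least} deal with (\ref{in2}) and
(\ref{in3}).

\section{Perron vectors and large degrees}\label{perron}

By a \emph{Perron vector} of $G$ we mean a nonnegative eigenvector $\mathbf y$
to $\mu$, scaled so that $\sum_uy_u=\mu+1$. Since $(\mu+1)y_u$ is the sum of
$\mathbf y$ over the closed neighborhood of $u$, we have
\begin{equation}
0\le y_u\le1\qquad\text{for every }u. \label{unit}
\end{equation}
The first inequality below is a slight refinement of Zhang's inequality
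(\ref{zhang}).

\begin{lemma}\label{lemP}
Every graph satisfies
\[
(\mu+1)\epsilon\le s/2\qquad\text{and}\qquad
\mu(\mu+1)\le\sum_u\min\{\mu,d(u)\}.
\]
\end{lemma}

\begin{proof}
Summing the entries of $A\mathbf y=\mu\mathbf y$ gives
$\sum_ud(u)y_u=\mu(\mu+1)$. Hence, by (\ref{unit}),
\[
(\mu+1)\epsilon=\sum_u(d(u)-d)y_u\le\sum_{d(u)>d}(d(u)-d)=s/2.
\]
Also by (\ref{unit}), the number $\mu y_u=(A\mathbf y)_u$ is at most $\mu$ and
at most $d(u)$. Summing over $u$ gives the second inequality.
\end{proof}

\begin{lemma}\label{lemS}
If $G$ is irregular and exactly $k$ of its vertices have degree greater than
$d$, then
\begin{align}
s/2&\le\min\{k(n-d),\ (n-k)d\},\label{S1}\\
s&\le k(k-1)-2kd+2m,\label{S2}\\
\mu(\mu+1)&\le k\epsilon+2m-s/2.\label{S3}
\end{align}
\end{lemma}

\begin{proof}
Let $S$ be the set of these $k$ vertices and let $T=V(G)\setminus S$. Then
\begin{equation}
\sum_{u\in S}d(u)=kd+s/2,\qquad\sum_{u\in T}d(u)=(n-k)d-s/2. \label{sums}
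\end{equation}
The first sum is at most $kn$ and the second is nonnegative, giving (\ref{S1}).
Their difference is $2e(S)-2e(T)\le k(k-1)$, giving (\ref{S2}). Finally, Lemma
\ref{lemP} yields $\mu(\mu+1)\le k\mu+\sum_{u\in T}d(u)$, which is (\ref{S3}).
\end{proof}

\section{Weighted blow-ups}\label{blow}

Split $[0,1)$ into finitely many intervals $V_i$ of lengths $w_i$, and choose
numbers $c_{ij}=c_{ji}\in[0,1]$. We call the function $W$ that equals $c_{ij}$
on $V_i\times V_j$ a \emph{kernel}. Set
\[
d_W(u)=\int_0^1W(u,v)\,dv,\qquad p(W)=\int_0^1d_W,\qquad
\sigma(W)=\frac12\int_0^1|d_W-p(W)|.
\]
Let $\lambda(W)$ be the largest eigenvalue of the matrix $(c_{ij}w_j)$; it does
not change when the partition is refined. The following fact is standard.

\begin{lemma}\label{lemW}
For every kernel $W$ there are graphs $G_n$ of order $n$ such that
$p(G_n)\to p(W)$, $\sigma(G_n)\to\sigma(W)$, and $\mu(G_n)/n\to\lambda(W)$.
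\end{lemma}

\begin{proof}
Split $n$ vertices into classes of sizes $w_in+O(1)$. Join distinct vertices of
classes $i$ and $j$ independently with probability $c_{ij}$, and let
$B=\mathbb EA$. Only closed walks on at most three vertices contribute to
$\mathbb E\operatorname{tr}(A-B)^4$, so this expectation is $O(n^3)$. Thus some
outcome satisfies $\|A-B\|=O(n^{3/4})$ in the operator norm. Its eigenvalues
differ from those of $B$ by $o(n)$. Its degrees differ from the row sums of $B$
by at most $n\|A-B\|=o(n^2)$ in total. The assertion follows.
\end{proof}

\subsection{Kernels with two parts}

The reduction of the lower bound to weighted graphs with two parts is due to
Rautenbach and Werner \cite{RaWe24}, who obtained (\ref{rw}) from a relaxation
of the resulting optimization problem. Here we solve the limiting form of that
problem with all its constraints.

For $0<a<1$ and $\gamma\ge0$, set
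\[
M(a,\gamma)=\begin{pmatrix}
(ap+\sigma-\gamma)/a&\gamma/a\\ \gamma/b&(bp-\sigma-\gamma)/b
\end{pmatrix}.
\]
Expanding the determinant, we find that
\begin{equation}
ab\det\big((p+x)I-M(a,\gamma)\big)=\gamma x-(\sigma-ax)(\sigma+bx).
\label{det}
\end{equation}
This quadratic in $x$ has leading coefficient $ab$ and constant term
$-\sigma^2$, so it has exactly one positive root. In particular, the largest
eigenvalue of $M(a,c(a))$ is $p+\ell(a)$.

Write $\mathcal K_a$ for the set of kernels $W$ such that
\[
p(W)=p,\qquad d_W\ge p\text{ on }[0,a),\qquad d_W\le p\text{ on }[a,1),\qquad
\int_0^a(d_W-p)=\sigma.
\]
This set is convex, and all its members satisfy $\sigma(W)=\sigma$.

\begin{lemma}\label{lemL}
For every $a\in D$ there is $W\in\mathcal K_a$ with $\lambda(W)=p+\ell(a)$.
\end{lemma}

\begin{proof}
Take the parts $[0,a)$ and $[a,1)$, write $c=c(a)$, and set
\[
c_{11}=\frac{ap+\sigma-c}{a^2},\qquad c_{12}=\frac c{ab},\qquad
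c_{22}=\frac{bp-\sigma-c}{b^2}.
\]
Then $(c_{ij}w_j)=M(a,c)$, and the degrees are $p+\sigma/a$ and $p-\sigma/b$.
It remains to check that $c_{ij}\in[0,1]$. Since $bp\ge\sigma$, the definition
of $c$ shows that all three numbers are nonnegative and that $c_{12}\le1$.

If $c=ap+\sigma$, then $c_{11}=0$ and $b^2c_{22}=(b^2-a^2)p-2\sigma\le b^2$.

If $c=bp-\sigma$, then $c_{22}=0$, and $c_{11}\le1$ is equivalent to
$(a-p)^2\ge2\sigma-pq$.

If $c=ab$, then $b^2c_{22}\le b-ab=b^2$, and $c_{11}\le1$ is equivalent to
$a\ge\sigma/q$.
\end{proof}

\subsection{The minimum of $\ell$}

If $D\ne\varnothing$, then $\sigma\le pq$, so we may assume that $\sigma<p$.
Let $t\in(0,1)$ satisfy $t^3+t=2\sigma$, and set
\begin{align*}
a_1&=\max\left\{\frac12-\frac\sigma p,\
\frac{1+p-\sqrt{q^2+4\sigma}}2\right\},\\
a_2&=\begin{cases}
0&\text{if }\sigma\le p/3,\\
(3\sigma-p)/(4\sigma-p)&\text{if }p/3\le\sigma\le p/2,\\
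1-\sigma/p&\text{if }\sigma\ge p/2,
\end{cases}\\
a_3&=(1+t)/2.
\end{align*}
Note that $a_2\le1/2<a_3$.

\begin{theorem}\label{min}
Let $a^*$ be the median of $a_1,a_2,a_3$. On $(0,1-\sigma/p]$ the function
$\ell$ is continuous, decreases for $a\le a^*$, and increases for $a\ge a^*$.
\end{theorem}

\begin{proof}
For $\gamma=ap+\sigma$, $bp-\sigma$, and $ab$, the right side of (\ref{det})
equals, respectively,
\begin{align*}
F_1(a,x)&=abx^2+a(p+2\sigma)x-\sigma^2,\\
F_2(a,x)&=abx^2+b(p-2\sigma)x-\sigma^2,\\
F_3(a,x)&=abx(1+x)+(a-b)\sigma x-\sigma^2.
\end{align*}
For $0<a<1$, let $\ell_i(a)$ be the positive root of $F_i(a,\cdot)$. At this
root $\partial_xF_i>0$, so $\ell_i$ is smooth and $\ell_i'$ has the sign of
$-\partial_aF_i$. Also $\ell=\max\{\ell_1,\ell_2,\ell_3\}$, and $\ell=\ell_i$
when the $i$th term in $c(a)$ is the least. We study the three functions
separately.

Since $\partial_aF_1=(b-a)x^2+(p+2\sigma)x$, the function $\ell_1$ decreases on
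$(0,1/2]$.

Next, $b\,\partial_aF_2+F_2=b^2x^2-\sigma^2$. So $\ell_2'(a)$ has the sign of
$\sigma/b-\ell_2(a)$, which is the sign of
\[
F_2(a,\sigma/b)=\sigma(\sigma/b+p-4\sigma).
\]
Hence, on $(0,1-\sigma/p]$, the function $\ell_2$ decreases for $a\le a_2$ and
increases for $a\ge a_2$.

For fixed $x>0$ the function $F_3$ is strictly concave in $a$. Therefore
$\ell_3(a')<\max\{\ell_3(a),\ell_3(a'')\}$ whenever $a<a'<a''$. Both $F_3$ and
$\partial_aF_3$ vanish at $(a_3,t^2)$. So $F_3(a,t^2)\le0$ for all $a$, that
is, $\ell_3(a)\ge t^2=\ell_3(a_3)$. Hence $\ell_3$ decreases for $a\le a_3$ and
increases for $a\ge a_3$.

Now $c(a)=bp-\sigma$ if and only if $a\ge1/2-\sigma/p$ and
$(1-a)(p-a)\le\sigma$, that is, if and only if $a\ge a_1$. Moreover,
$0<a_1<1-\sigma/p$. Thus $\ell=\ell_2$ on $[a_1,1-\sigma/p]$. On $(0,a_1]$ we
have $\ell=\max\{\ell_1,\ell_3\}$; if in addition $a\ge1/2$, then
$ap+\sigma>bp-\sigma$, and so $\ell=\ell_3$. Consequently, on $(0,a_1]$ the
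function $\ell$ decreases for $a\le a_3$ and increases for $a\ge a_3$.

Joining the two ranges, we see that $\ell$ turns at $a_2$ if $a_1\le a_2$, at
$a_1$ if $a_2\le a_1\le a_3$, and at $a_3$ if $a_1\ge a_3$.
\end{proof}

The possible values of $a^*$ are listed below. The last column gives the type
of graph modeled by the kernel of Lemma \ref{lemL} when $a^*\in D$.
\begin{center}
\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
$a=a^*$&$p+\ell(a)$&type of graph\\ \hline
$1/2-\sigma/p$&$p^2/\sqrt{p^2-4\sigma^2}$&semiregular bipartite\\
$(3\sigma-p)/(4\sigma-p)$&$4\sigma$&second part independent\\
$1-\sigma/p$&$p^2/(p-\sigma)$&regular $\cup$ edgeless\\
$(1+p-\sqrt{q^2+4\sigma})/2$&
$\frac p{2a}-b+\sqrt{(\frac p{2a}-b)^2+ab}$&regular $\vee$ edgeless\\
$(1+t)/2$&$p+t^2$&regular $\vee$ regular
\end{tabular}
\end{center}
The first two rows give the expressions in (\ref{rw}). On a component of $D$
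that does not contain $a^*$, the minimum of $\ell$ is attained at the endpoint
nearest to $a^*$, which is one of $\sigma/q$, $p-r$, $p+r$.

\section{Bounds on $\mu(G)$}\label{bounds}

We begin with the assertions of Theorem \ref{main} that restrict $\mu(G)$.
\bigskip

\begin{proof}[Proof of Theorem \ref{main}(i) and of necessity in (ii)]
Let $G$ be irregular, and let $S,T,k$ be as in Lemma \ref{lemS} and its proof.
Set $p=p(G)$, $\sigma=\sigma(G)$, $a=k/n$, and $x=\epsilon(G)/n\ge0$. Dividing
(\ref{S1}) and (\ref{S2}) by $n^2$, we get
\begin{equation}
\sigma/q\le a\le1-\sigma/p,\qquad(a-p)^2\ge2\sigma-pq. \label{N1}
\end{equation}
Likewise, Lemma \ref{lemP} and (\ref{S3}) give
\begin{equation}
x(x+p)\le\sigma,\qquad x(x+2p-a)\le pq-\sigma. \label{N2}
\end{equation}
Let $\gamma=e(S,T)/n^2$. By (\ref{sums}), we have $\gamma\le c(a)$, and the
quotient matrix of the partition $S\cup T$ is $nM(a,\gamma)$. The largest
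eigenvalue of a quotient matrix is at most $\mu(G)$ (see \cite{Hae95}). So
(\ref{det}) is nonnegative at $x$, and
\begin{equation}
(\sigma-ax)(\sigma+bx)\le c(a)x. \label{N3}
\end{equation}

Now (\ref{N1}) says that $a\in D$, and (\ref{N3}) says that $x\ge\ell(a)$. If
$2\sigma>pq$ and $a<p$, then $a\le p-r$, and the second inequality in
(\ref{N2}) gives $x\le h(a)$. Otherwise the first one gives $x\le h(a)$. This
proves (i).

Given a sequence as in (ii), pass to a subsequence on which $k/n$ converges.
Relations (\ref{N1})--(\ref{N3}) hold for the limits, and the same argument
shows that $x\in\mathcal E(p,\sigma)$.
\end{proof}

If $s\ge2m>0$, then $\sigma\ge p/2$ and $a_1<a_2=1-\sigma/p<a_3$. Hence
$\mu/n\ge p+\ell(a_2)=p^2/(p-\sigma)$, which is (\ref{large}).

Keeping the terms of lower order, we obtain upper bounds that are attained
exactly.

\begin{theorem}\label{finite}
Let $G$ be irregular, and let $\kappa>1$ satisfy $\binom\kappa2=m$. Then
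\begin{equation}
(\mu+1)(\mu-d)\le s/2. \label{U1}
\end{equation}
If $s>2d(n-\kappa)$, then the equation $\theta(\theta-1)-2d\theta+2m=s$ has two
real roots, and the smaller root $\theta$ satisfies
\begin{equation}
\mu^2-(\theta-1)\mu\le m-\binom\theta2. \label{U2}
\end{equation}
\end{theorem}

\begin{proof}
Inequality (\ref{U1}) is part of Lemma \ref{lemP}. Let $f(z)=z(z-1)-2dz+2m$.
Since $f(\kappa)=2d(n-\kappa)<s$, the number $\kappa$ lies strictly between two
roots of $f=s$. With $k$ as in Lemma \ref{lemS}, we have $k<\kappa$ by
(\ref{S1}), and $f(k)\ge s$ by (\ref{S2}). Hence $k\le\theta$, and (\ref{S3})
gives
\[
\mu(\mu+1)\le\theta(\mu-d)+2m-f(\theta)/2=\theta\mu+m-\binom\theta2,
\]
as required.
\end{proof}

Equality holds in (\ref{U1}) for $G=K_k\cup H$ whenever $\Delta(H)\le d$. Under
the hypothesis of (\ref{U2}), equality holds there for
$G=(K_k\vee\overline{K_j})\cup\overline{K_l}$ whenever $k\le d$; in this case
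$\theta=k$ and both sides equal $kj$.

\subsection{Tightness of the bounds}

If $2\sigma\le pq$, then $D=[\sigma/q,1-\sigma/p]$. If $2\sigma>pq$, then $D$
is the union of the possibly empty intervals
\[
D_-=[\sigma/q,\ p-r]\qquad\text{and}\qquad D_+=[p+r,\ 1-\sigma/p].
\]
For $z=1-\sigma/p$ we have $(z-p)^2-r^2=z^2-p$. Hence $D_+\ne\varnothing$ if
and only if $\sigma\le p(1-\sqrt p)$. By symmetry, $D_-\ne\varnothing$ if and
only if $\sigma\le q(1-\sqrt q)$. The resulting range of $\sigma$ is the
asymptotic form of Haviland's bound \cite{Hav06}
\begin{equation}
s(G)\le\psi\big(2n-1-\sqrt{4n\psi+1}\big),\qquad\psi=\min\{d,n-1-d\}.
\label{hav}
\end{equation}

\begin{lemma}\label{lemH}
Every component of $D$ contains a point $a$ for which some $W\in\mathcal K_a$
has $\lambda(W)=p+h(a)$.
\end{lemma}

\begin{proof}
For $0<a<z\le1$ and $0\le\rho\le1$, let $W(a,z,\rho)$ be the kernel equal to
$\rho$ on $[a,z)^2$, to $1$ on the rest of $[0,z)^2$, and to $0$ elsewhere.

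\emph{Case 1: $2\sigma\le pq$.} Set $z=1-\sigma/p$ and $a=\sigma/(z-p)$. Since
$q/2\le z-p\le q$, we have $\sigma/q\le a\le p<z$, and so $a\in D$. Take
$W=W(a,z,(p-a)/(z-a))$. Its degrees on the three parts are $z$, $p$, $0$, with
mean
\[
a(z-p)+zp=\sigma+(p-\sigma)=p.
\]
Thus $W\in\mathcal K_a$. Its nonzero eigenvalues are those of
$\left(\begin{smallmatrix}a&z-a\\a&p-a\end{smallmatrix}\right)$, which has
trace $p$ and determinant $-\sigma$. Hence $\lambda(W)=p+h(a)$.

\emph{Case 2: the component is $D_+$.} Let $h>0$ satisfy $h(h+p)=\sigma$, and
set $a=p+h$. From $a(a-p)=\sigma\le\sqrt p(\sqrt p-p)$ we get
$a\le\sqrt p\le1-\sigma/p$. Also
\[
0\le p-a^2=h^2-r^2\qquad\text{and}\qquad h\le\sqrt p-p\le1-\sqrt p\le b.
\]
So $a\in D_+$ and $0\le p-a^2\le b^2$. Let $W$ equal $1$ on $[0,a)^2$,
$(p-a^2)/b^2$ on $[a,1)^2$, and $0$ elsewhere. Its degrees are $a>p$ and
$(p-a^2)/b<p$, with mean $p$. Thus $W\in\mathcal K_a$ and $\lambda(W)=a=p+h$.

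\emph{Case 3: the component is $D_-$.} Set $a=p-r$ and $z=p+\sigma/a$. Since
$a\ge\sigma/q$, we have $a<p<z\le1$. Take $W=W(a,z,0)$. Its degrees are $z$,
$a$, $0$, with mean
\[
2az-a^2=p^2-r^2+2\sigma=p.
\]
Thus $W\in\mathcal K_a$. The number $\lambda=\lambda(W)$ satisfies
\[
\lambda^2-a\lambda=a(z-a)=p-ap-\sigma.
\]
With $x=\lambda-p\ge0$, this becomes $x(x+p+r)=pq-\sigma$, so $x=h(a)$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}(ii)]
Let $X$ be the set of values $\lambda(W)-p$ over all kernels with $p(W)=p$ and
$\sigma(W)=\sigma$. By Lemma \ref{lemW}, it is enough to show that
$\mathcal E(p,\sigma)\subset X$.

Let $C$ be a component of $D$, and choose $a\in C$ by Lemma \ref{lemH}. The
kernels given by Lemmas \ref{lemL} and \ref{lemH} lie in the convex set
$\mathcal K_a$, and $\lambda$ is continuous on the segment joining them. Hence
$[\ell(a),h(a)]\subset X$. By Lemma \ref{lemL}, $X$ also contains $\ell(C)$,
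which is an interval containing $\ell(a)$. Therefore $X$ contains
$[\min_C\ell,\,h(a)]$. Since $h$ is constant on $C$, this interval is
$\bigcup_{a'\in C}[\ell(a'),h(a')]$, completing the proof.
\end{proof}

\subsection{Proof of inequalities (\ref{in1})}

The lower bound combines the Bhatia--Davis variance inequality \cite{BhDa00}
with the bound $\mu-\mu_n\le2\sqrt m$ of Gregory, Hershkowitz and Kirkland
\cite{GHK01}. We include both arguments.

\begin{theorem}\label{thvar}
Every graph satisfies $\var(G)\le\epsilon\,(2\sqrt m-\epsilon)$. Equality holds
for complete bipartite graphs.
\end{theorem}

\begin{proof}
The matrix $(\mu I-A)(A-\mu_nI)$ is positive semidefinite. Evaluating its
quadratic form at the all-ones vector $\mathbf 1$, we get
\[
0\le(\mu+\mu_n)d-\mu\mu_n-d^2-\var(G)=\epsilon\,(\mu-\mu_n-\epsilon)-\var(G).
\]
Also $(\mu-\mu_n)^2\le2(\mu^2+\mu_n^2)\le4m$, and the inequality follows. In a
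complete bipartite graph $\mu=-\mu_n=\sqrt m$, and $\mathbf 1$ lies in the span
of the two corresponding eigenvectors, so both steps are equalities.
\end{proof}

For $K_{k,k+1}$ we have $0<\epsilon=o(\sqrt m)$, so the constant in the lower
bound of (\ref{in1}) cannot be improved.

For the upper bound we pair the Perron vectors of $G$ and $\Gb$. The estimate
(\ref{pair}) below is essentially the one used by Agarwal et al.\ \cite{Aga26}
in their short proof of Terpai's bound $\mu(G)+\mu(\Gb)\le4n/3-1$ \cite{Ter11}.

\begin{theorem}\label{thNG}
Every graph of order $n$ satisfies
\[
\epsilon(G)+\epsilon(\Gb)=\mu(G)+\mu(\Gb)-(n-1)\le\sqrt{s(G)/2}.
\]
\end{theorem}

\begin{proof}
Set $g=\epsilon(G)+\epsilon(\Gb)$, $\alpha=\mu(G)+1$, and $\beta=\mu(\Gb)+1$,
so that $\alpha+\beta=n+g+1$. Let $\mathbf y$ and $\mathbf z$ be Perron vectors
of $G$ and $\Gb$. By (\ref{unit}), we have $\sum_u(1-y_u)(1-z_u)\ge0$, that is,
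$\mathbf y^T\mathbf z\ge g+1$. Since $A(G)+A(\Gb)+I$ is the all-ones matrix,
\begin{equation}
\alpha\beta=\mathbf y^T\big(A(G)+A(\Gb)+I\big)\mathbf z
=(n+g)\,\mathbf y^T\mathbf z\ge(n+g)(g+1). \label{pair}
\end{equation}
In particular, $\alpha\beta\ge g(\alpha+\beta)$. As $s(\Gb)=s(G)$, Lemma
\ref{lemP} applied to both graphs gives
\[
g^2\le g\cdot\frac s2\left(\frac1\alpha+\frac1\beta\right)\le\frac s2,
\]
completing the proof.
\end{proof}

Stars show that the constant is optimal; see the next section. When $s$ is of
order $n^2$, we expect the following refinement, which we have not been able to
prove. Complete split graphs would attain it asymptotically.

\begin{conjecture}
If $g=\epsilon(G)+\epsilon(\Gb)$, then $g^2(1+g/n)\le s(G)/2$.
\end{conjecture}

\section{A lower bound on $\mu_k(G)+\mu_{n-k+2}(\Gb)$}\label{gaps}

Weyl's inequalities (see \cite{HoJo}) give
$\mu_k(G)+\mu_{n-k+2}(\Gb)\le\mu_2(K_n)=-1$ for $2\le k\le n$. Theorem
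\ref{thNG} bounds the total defect in these $n-1$ inequalities, which is more
than (\ref{in2}) requires.

\begin{corollary}
Every graph of order $n$ satisfies
\[
\sum_{k=2}^n\left|\mu_k(G)+\mu_{n-k+2}(\Gb)+1\right|\le\sqrt{s(G)/2}.
\]
\end{corollary}

\begin{proof}
Each expression inside the absolute values is nonpositive, and both adjacency
matrices have trace zero. So the sum equals $\mu(G)+\mu(\Gb)-(n-1)$, and
Theorem \ref{thNG} applies.
\end{proof}

For $G=K_{1,n-1}$ with $n\ge3$ we have
\[
s(G)/2=(n-1)(n-2)/n\qquad\text{and}\qquad\mu_n(G)+\mu_2(\Gb)=-\sqrt{n-1}.
\]
Thus the constant $1/2$ is best possible even in (\ref{in2}).

\section{An upper bound on $\mu_n(G)+\mu_n(\Gb)$}\label{least}

We deduce (\ref{in3}) from a bound in terms of the variance.

\begin{theorem}\label{thleast}
Every graph of order $n\ge2$ satisfies
\[
\mu_n(G)+\mu_n(\Gb)\le-1+\frac n2-\sqrt{\frac{n^2}4+4\var(G)}.
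\]
\end{theorem}

\begin{proof}
Set $\mathbf e=\mathbf 1/\sqrt n$ and $v=\sqrt{\var(G)}$. Then
$A\mathbf e=d\mathbf e+v\mathbf f$ for some unit vector $\mathbf f$ orthogonal
to $\mathbf e$. Consequently,
\[
A(\Gb)\mathbf e=(n-1-d)\mathbf e-v\mathbf f\qquad\text{and}\qquad
\mathbf f^T\big(A+A(\Gb)\big)\mathbf f=-1.
\]
Apply Rayleigh's principle to $\mathbf f\cos\varphi-\mathbf e\sin\varphi$ in
$G$ and to $\mathbf f\cos\varphi+\mathbf e\sin\varphi$ in $\Gb$. Adding the
results, we get
\[
\mu_n(G)+\mu_n(\Gb)\le-1+\frac n2-\frac n2\cos2\varphi-2v\sin2\varphi.
\]
Minimizing over $\varphi$ proves the theorem.
\end{proof}

By (\ref{hav}), we have $s\le2\psi(n-\sqrt{n\psi})\le8n^2/27<n^2/3$. Hence
\[
\sqrt{\frac{n^2}4+\frac{4s^2}{n^2}}-\frac n2
=\frac{4s^2/n^2}{n/2+\sqrt{n^2/4+4s^2/n^2}}\ge\frac{3s^2}{n^3},
\]
and (\ref{in3}) follows from $\var(G)\ge s^2/n^2$.

Even with $s^2/n^2$ in place of $\var(G)$, Theorem \ref{thleast} is
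asymptotically tight for every value of $s/n^2$ in $[0,1/4]$. To see this, take
two equal parts with $c_{11}=1/2+\eta$, $c_{12}=1/2$, and $c_{22}=1/2-\eta$,
where $0\le\eta\le1/2$. The graphs constructed in Lemma \ref{lemW} satisfy
$s/n^2\to\eta/2$, and both $\mu_n(G)/n$ and $\mu_n(\Gb)/n$ tend to
$1/4-\sqrt{1/16+\eta^2/4}$.

\end{document}
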